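# The sharp bandwidth for SuperMix, and exact support recovery without a source condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** SuperMix estimates a mixing measure with $K$ atoms in $\mathbb R^d$, separated by $\Delta$, from frequencies in $[-m,m]^d$. Its main theorem requires $m\Delta\gtrsim\sqrt K d^{3/2}$, gives errors of order $K^2/\sqrt n$, and recovers $K$ only asymptotically, under a non-degeneracy assumption. We show that it suffices to have
$$m\Delta\gtrsim\sqrt{L\min\{L,\log(ed/L)\}},\qquad L=\min\{d,\log(eK)\}.$$
The right side never exceeds $\sqrt d$. For all $K$ and $d$ it is, up to a universal constant, the threshold for stable recovery from noisy Fourier data by any method. With a tapered fidelity kernel we prove the non-degeneracy assumption. We also obtain non-asymptotic exact support recovery, with $n^{-1/2}$ errors in weights and locations and no factor depending on $K$.

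## 1. Setting and previous results

Let $X_1,\dots,X_n$ be i.i.d. with density $\varphi*\mu^0$. The density $\varphi$ is known, and
$$\mu^0=\sum_{k=1}^Ka_k\delta_{t_k},\qquad a_k>0,\quad \sum_k a_k=1,\quad |t_k-t_l|\ge\Delta\ \ (k\ne l).$$
We write $|\cdot|$ for the Euclidean norm, $\mathbb B(x,r)$ for closed balls, $\|\mu\|$ for total variation, and $\mathcal F\mu(\omega)=\int e^{-i\omega\cdot x}d\mu(x)$. The letters $c,C$ denote positive universal constants, which we do not optimize.

Put $\Omega=[-m,m]^d$ and $\sigma=\mathcal F\varphi$. Our only assumption on $\varphi$ is $\sigma_*:=\min_\Omega|\sigma|>0$.

The SuperMix estimator [1] is the Beurling-LASSO (BLASSO) over finite signed measures,
$$\hat\mu\in\arg\min_\mu\ \frac12\int\Big|\frac1n\sum_{j=1}^ne^{-i\omega\cdot X_j}-\sigma(\omega)\mathcal F\mu(\omega)\Big|^2\Lambda(\omega)\,d\omega+\kappa\|\mu\|.\tag{1}$$
The even integrable function $\Lambda\ge0$ is the spectral density of the fidelity kernel and is chosen by the user. The sinc kernel corresponds to $\Lambda\propto1_\Omega$.

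The best previous results we know are the following.

* **De Castro, Gadat, Marteau and Maugis-Rabusseau [1]** assume $m\gtrsim\sqrt Kd^{3/2}/\min(\Delta,1)$. For the sinc kernel they bound the misplaced mass and the weight errors by $K^22^{3d/2}/(\sigma_*\sqrt n)$, up to powers of $d$. They show that $\hat\mu$ has exactly $K$ atoms for $n$ large enough, assuming a condition (NDB). It says that the minimal-norm dual certificate has uniformly negative definite Hessian near the $t_k$, and modulus bounded away from $1$ elsewhere.
* **De Castro, Gribonval and Jouvin [2]** improve the error to order $\sqrt{K/n}$ and localize down to radius $(K/n)^{1/4}$. Their constants depend on $d$, and their separation still grows with $K$.
* **Poon, Keriven and Peyré [3]** need $m\Delta\gtrsim\sqrt d\,K^{1/4}$ for a band-limited kernel on the torus. They prove non-asymptotic support recovery, also with subsampled frequencies. For Gaussian mixtures with $\Delta\gtrsim\sqrt{d\log K}$, their sample size is $K^2d^6/\min_ka_k^2$ up to logarithms.
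* For noisy Fourier data, **Huang and Kakade [4]** give a tensor method with $m\Delta\gtrsim\sqrt{\log K\log(Kd)}$ and noise amplification polynomial in $K$ and $d$.
* Conditions independent of $K$ appear in [5], with an unspecified constant $C_d$, and in the Vandermonde bounds of [6]. The latter need $\ell_\infty$-separation of order $d/m$ for a bounded condition number.

Lower bounds are known for super-resolution in dimension one [7] and for Gaussian mixtures [8]. Gassiat and Naulet [9] settle the estimation of $K$ for Gaussian mixtures in the different regime $\sqrt K\Delta\le1$.

## 2. New results

Fix $L\in[1,d]$ such that **either $L=d$ or $K\le e^L$**. Set
$$\ell=\min\{L,\log(ed/L)\}\ge1,\qquad\theta(L)=\sqrt{L\ell}.$$
Our bandwidth condition is
$$m\Delta\ge C_0\,\theta(L),\tag{B}$$
where $C_0$ is a sufficiently large universal constant. The choice $L=d$ gives $m\Delta\ge C_0\sqrt d$ and needs no information on $K$. The choice $L_*=\min\{d,\log(eK)\}$ gives
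$$\theta_*:=\theta(L_*)\asymp\begin{cases}\log K,&2\le K\le d,\\ \sqrt{\log K\,\log(ed/\log K)},&d< K\le e^d,\\ \sqrt d,&K> e^d.\end{cases}$$

Put $q=8\lceil\ell\rceil$ and $\tau=\sqrt{3q}/m$. Let $w$ be the density of the mean of $q$ independent uniform points of $\Omega$. The **tapered weight** is $\Lambda=w/|\sigma|^2$ on $\Omega$, and $0$ elsewhere. Define
$$V^2=\sup_{|v|=1}\int_\Omega\big(1+(\tau\,\omega\cdot v)^4\big)\frac{w(\omega)}{|\sigma(\omega)|^2}\,d\omega\ \le\ \frac4{\sigma_*^2}.$$

**Theorem 1 (exact support recovery).** Assume (B) and use the tapered weight. Then (NDB) holds. Moreover, let $\delta\in(0,1)$, $\bar a\ge\max_ka_k$, $p=d\log(2d)+\log(n/\delta)$, and
$$\kappa\ge CV\min\Big\{\sqrt{\frac{\log(e/\delta)}n},\ \sqrt{\frac{\bar a\,p}n}+\frac pn\Big\}.$$
With probability at least $1-\delta$, problem (1) has a unique solution. It has the form $\hat\mu=\sum_{k=1}^K\hat a_k\delta_{\hat t_k}$ with $\hat a_k\ge0$ and
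$$|\hat a_k-(a_k-\kappa)_+|\le\frac\kappa2,\qquad|\hat t_k-t_k|\le\tau\min\Big\{\frac12,\frac\kappa{a_k}\Big\}\qquad\text{for all }k.\tag{2}$$
In particular, $\hat\mu$ has exactly $K$ atoms if $\min_ka_k\ge2\kappa$.

The next theorem bounds the losses used in [1, 2], in expectation. Let
$$\mathcal R(\varrho)=\mathbb E\Big[\hat\mu^-(\mathbb R^d)+|\hat\mu|\Big(\mathbb R^d\setminus\bigcup_k\mathbb B(t_k,\varrho)\Big)+\max_k\big|\hat\mu(\mathbb B(t_k,\varrho))-a_k\big|\Big].$$
This also controls spike detection: a set of expected mass larger than $\mathcal R(\varrho)$ must meet one of the balls.

**Theorem 2 (risk bounds).** Assume (B).

(a) With the tapered weight and $\kappa=V/\sqrt n$, we have $\mathcal R(\tau)\le CV/\sqrt n$.

(b) Let $\Lambda$ be any even probability density with $w\le S^2|\sigma|^2\Lambda$, and let $\kappa=1/(S\sqrt{Kn})$. Then $\mathcal R(\varrho)\le C(\tau/\varrho)^2S\sqrt{K/n}$ for $0<\varrho\le\tau$. For the sinc kernel and $L=d$ one can take $S=2^{3d/2}/\sigma_*$.

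**Theorem 3 (the bandwidth is sharp).** Let $K\ge2$, $d\ge1$ and $L=L_*$.

(a) Suppose $m\Delta\ge C_0\theta_*$. Let $\xi>0$, and let $y$ be any measurable function with $\sup_\Omega|y-\mathcal F\mu^0|\le\xi$. For $\kappa=C\xi$, the minimizer of $\frac12\int|y-\mathcal F\mu|^2w+\kappa\|\mu\|$ has the form given in Theorem 1 and satisfies (2).

(b) Suppose $m\Delta\le c\theta_*$. There are probability measures $\mu,\mu'$ with disjoint supports, whose union is $\Delta$-separated and has at most $K$ points, such that $a:=\mu(\{0\})>0$ and
$$\sup_\Omega|\mathcal F\mu-\mathcal F\mu'|\le a\min\{m\Delta,\ e^{-cL_*}\}.$$

(c) Suppose $L_*\ge C$ and $m\Delta\le c\sqrt{L_*}$. There are a bounded, continuous, even, positive definite density $\varphi$ with $\sigma_*>0$, and a sample size $n$, with the following property. Every estimator of $\mu^0(\mathbb B(0,\Delta/2))$ errs by at least $e^{cL_*}/(\sigma_*\sqrt n)$, with probability at least $1/4$, for some $\Delta$-separated $\mu^0$ with at most $K$ atoms.

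Since $\theta_*\le L_*$, part (b) shows that the noise amplification of every method diverges whenever $m\Delta/\theta_*\to0$. Part (c) shows that (B) is also optimal in the sampling model when $K\ge e^{cd}$. In particular, $\sqrt d$ is the best order for a condition that is uniform in $K$.

Two limits should be noted. The extra factor $\sqrt\ell$ is proved necessary only for bounded Fourier noise. Theorem 1 is proved for the tapered weight, not for the sinc kernel.

**Examples.** Take equality in (B), so that $\tau\asymp\Delta/\sqrt L$. Under $w$, the coordinates of $\tau\omega$ are independent and $1$-sub-Gaussian. With Cauchy–Schwarz this gives the bounds on $V$ below.

* *Laplace*, $\sigma=(1+|\omega|^2/2)^{-1}$. Here $V\le C(1+dL/\Delta^2)$. The corresponding factor in [1] is $2^{3d/2}K^3d^7/\min(\Delta,1)^2$.
* *Standard Gaussian* with $\Delta\ge C\sqrt{dL}$. Here $V\le C$, so $n\gtrsim\log(e/\delta)/\min_ka_k^2$ suffices for exact recovery. This removes the factor $K^2d^6$ of [3].
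* *Balanced weights* $a_k\asymp1/K$, with $\varphi,d,\Delta$ fixed and $L=d$. Exact recovery holds once $n\gtrsim K\log K$. This is the coupon-collector order: below it, some component is typically never sampled.

**Method.** The main new ingredients are a dimension-free packing estimate (Lemma 5), a fixed-point description of the BLASSO as soft thresholding (Proposition 8), and the sparse construction of §7.2. We also use interpolating certificates [5], minimal-norm certificates [10], primal–dual witnesses [11], the Bregman argument and kernel switch of [1, 2], and Maurey's sampling method.

## 3. The kernel

In §§3–6 we assume (B) and rescale space so that $\tau=1$. This leaves $m\Delta$, $V$ and $S$ unchanged. Then $m=\sqrt{3q}$ and
$$\Psi(x):=\int e^{i\omega\cdot x}w(\omega)\,d\omega=\prod_{j=1}^d\operatorname{sinc}\big(x_j\sqrt{3/q}\big)^q,\qquad\operatorname{sinc}u=\frac{\sin u}u.$$
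Since $q\le16\ell$, the number $T:=\Delta^2/(16L)$ is at least $C_0^2/768$. We may therefore assume that it exceeds any given universal constant.

We have $0\le\Psi\le1$, $\Psi(0)=1$, $\nabla\Psi(0)=0$, $\nabla^2\Psi(0)=-I$ and $w\le(q/2m)^d$. For unit vectors $v$ we have $\int(\omega\cdot v)^2w=1$. Also $\int(\omega\cdot v)^4w\le3$, since uniform variables have negative fourth cumulant.

Let $H$ be the real Hilbert space of functions $f(x)=\int u(\omega)e^{i\omega\cdot x}w(\omega)d\omega$, where $u\in L^2(w)$ and $u(-\omega)=\overline{u(\omega)}$, with $\|f\|_H=\|u\|_{L^2(w)}$. Then $\langle f,\Psi*\mu\rangle_H=\int f\,d\mu$.

Derivatives are measured in operator norm. Put $[f](x)=\max_{0\le j\le2}\|\nabla^jf(x)\|$ and $\|f\|_{C^2}=\sup_x[f](x)$. By Cauchy–Schwarz,
$$\|f\|_\infty\le\|f\|_H,\qquad\|f\|_{C^2}\le2\|f\|_H.\tag{3}$$

Define $\chi(v)=q\log(1+v/q)$ and $\mathcal E(x)=\sum_j\chi(x_j^2)$. The function $\chi$ is increasing, concave and subadditive, and $8\log(1+v/8)\le\chi(v)\le v$.

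**Lemma 4.** We have $\Psi\le e^{-\mathcal E/2}$. There is a universal $A\ge1$ such that
$$\|\nabla^j\Psi(x+y)\|\le W(x):=Ae^{-\mathcal E(x)/4}\qquad(0\le j\le3,\ |y|\le1).$$

*Proof.* For real $x$ we have $(1+x^2/3)\sin^2x\le x^2$. This is trivial for $x^2\ge3/2$. For smaller $x$ it follows from $\operatorname{sinc}^2x\le e^{-x^2/3}$, a consequence of Euler's product. Since $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$, we get
$$(1+x^2/3)|\sin(x+iy)|^2\le x^2\cosh^2y+\sinh^2y\le(x^2+y^2)e^{y^2}.$$
Taking the product over coordinates gives, for $x,y\in\mathbb R^d$,
$$|\Psi(x+iy)|\le e^{3|y|^2/2-\mathcal E(x)/2}.$$
Subadditivity of $\chi$ gives $\mathcal E(x)\le2\mathcal E(x+z)+2|z|^2$ for real $z$. Hence
$$|\Psi(x+z)|\le e^{3|z|^2/2-\mathcal E(x)/4}\qquad\text{for all }z\in\mathbb C^d.$$
Now apply Cauchy's estimates on the unit circle to $\zeta\mapsto\Psi(x+y+\zeta v)$, for unit $v$, and polarize. ∎

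Fix the universal constants
$$r=\frac1{2A},\qquad\gamma=1-(1+r^2/8)^{-4}\le\frac18,\qquad\varepsilon=\frac\gamma{16A}.$$
Note that $8\varepsilon<r\le1/2$. Lemma 4 and the inequality $\mathcal E(x)\ge\chi(|x|^2)$ give
$$\nabla^2\Psi(x)\preceq-I/2\quad(|x|\le r),\qquad\Psi(x)\le1-\gamma\quad(|x|\ge r).\tag{4}$$
Let $U_k$ be the closed Voronoi cell of $t_k$. Put $N_k=\mathbb B(t_k,r)\subset U_k$ and $\Psi_k=\Psi(\cdot-t_k)$.

**Lemma 5 (packing).** If $C_0$ is large enough, then $\sum_{l\ne k}W(x-t_l)\le\varepsilon/2$ for all $k$ and all $x\in U_k$.

*Proof.* The set $\mathcal Y=\{x-t_l:l\ne k\}$ is $\Delta$-separated, and its points have norm at least $\Delta/2$. For $y\in\mathcal Y$, let $s(y)\ge1$ be the least integer such that deleting the $s(y)$ coordinates of largest modulus leaves a vector of norm at most $\Delta/4=\sqrt{TL}$. Let $I(y)$ be the set of deleted indices, with ties broken arbitrarily.

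*Step 1. If $s(y)=s$, then*
$$\mathcal E(y)\ge s\,\chi(TL/s).\tag{5}$$
If the $s$-th largest $y_j^2$ is at least $TL/s$, the $s$ largest coordinates give (5). Otherwise, the coordinates of rank $\ge s$ have squares at most $TL/s$, and by minimality of $s$ these squares sum to more than $TL$. Concavity gives $\chi(v)\ge v\,\chi(TL/s)/(TL/s)$ on $[0,TL/s]$. Summing proves (5).

*Step 2. For $s\le L$,*
$$\sum_{s(y)=s}e^{-\mathcal E(y)/4}\le\beta_s^{\,s},\qquad\beta_s:=\frac{3ed}s\,e^{-\chi(TL/s)/8}.\tag{6}$$
Fix an index set $I$ of size $s$. The points with $I(y)=I$ have $\Delta/2$-separated projections on $\mathbb R^I$. Partition $\mathbb R^I$ into grid cubes of side $\sqrt{TL/s}\ge\sqrt T$, with a vertex at the origin. Each cube has diameter $\Delta/4$, so it contains at most one projection. Since $e^{-\chi(v)/8}\le\min(1,8/v)$,
$$\sum_{I(y)=I}e^{-\mathcal E(y)/8}\le\Big(2+2\sum_{i\ge1}\frac8{i^2T}\Big)^s\le3^s.$$
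There are at most $(ed/s)^s$ sets $I$. Bounding the remaining factor $e^{-\mathcal E(y)/8}$ by (5) gives (6).

*Step 3.* Suppose $L=d$. Then $s(y)\le L$ for every $y$, and
$$\beta_s\le\frac{3ed}s\cdot\frac{8s}{Td}=\frac{24e}T.$$

Suppose instead that $K\le e^L$. The right side of (5) increases with $s$, so points with $s(y)>L/q$ satisfy $\mathcal E(y)\ge L\log(1+T)$. Their total contribution is at most $(eT^{-1/4})^L\le eT^{-1/4}$.

If $1\le s\le L/q$, then $\ell<L$, so $\log(ed/L)=\ell\le j:=q/8$. With $u=L/(sq)\ge1$ we get
$$\beta_s=3\,\frac{ed}L\,qu\,(1+Tu)^{-j}\le24j\,(e/T)^j\le\frac{24e}T.$$

In both cases $\sum_{y\in\mathcal Y}e^{-\mathcal E(y)/4}\le48e/T+eT^{-1/4}$. This is at most $\varepsilon/(2A)$ for large $T$. ∎

## 4. Certificates

Given points $x_k\in N_k$, write $g(x)=\min\{1,\min_k|x-x_k|^2\}$.

**Lemma 6.** Let $b_k\in[0,1]$, and let $\eta\in C^2(\mathbb R^d)$ satisfy $[\eta-b_k\Psi_k]\le\gamma/2$ on $U_k$ for each $k$. Suppose $\eta(x_k)\le1$ and $\nabla\eta(x_k)=0$ whenever $b_k\ge1/2$. Then $\nabla^2\eta\preceq-I/8$ on the balls $N_k$ with $b_k\ge1/2$, and
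$$-\tfrac12\le\eta\le1-\tfrac\gamma2\,g\qquad\text{on }\mathbb R^d.\tag{7}$$

*Proof.* The lower bound follows from $\Psi\ge0$. On a ball $N_k$ with $b_k\ge1/2$, (4) gives the Hessian bound. Hence $\eta(x)\le1-|x-x_k|^2/16$ there. At any other point of $U_k$ we have $b_k\Psi_k\le1-\gamma$, so $\eta\le1-\gamma/2$. ∎

**Lemma 7.** Let $x_k\in N_k$. For every $z\in\mathbb R^K$ there is $Q\in H$ with $Q(x_k)=z_k$, $\nabla Q(x_k)=0$ and $\|Q\|_H^2\le2|z|^2$. Moreover,
$$\sum_kf(x-t_k)^2\le2\|f\|_H^2\qquad(f\in H,\ x\in\mathbb R^d).\tag{8}$$
For $x_k=t_k$ and $z=(1,\dots,1)$, the interpolant $P$ of least norm satisfies (7), and (NDB) holds.

*Proof.* The functions $\Psi(\cdot-x_k)$ and $-\partial_i\Psi(\cdot-x_k)$ represent the value and the partial derivatives at $x_k$. Their Gram matrix $\Gamma$ has diagonal blocks $I_{d+1}$. By Lemma 4, its $(k,l)$ block has norm at most $2W(t_k-t_l)$. By Lemma 5, the off-diagonal block norms sum to at most $\varepsilon$ in each row.

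So $\|\Gamma-I\|\le\varepsilon$ on $\ell_\infty(\ell_2)$ and, by symmetry, on $\ell_2$. The bound $\|\Gamma^{-1}\|\le2$ gives $Q$. The bound $\|\Gamma\|\le2$ gives (8), because translations and the reflection $x\mapsto-x$ preserve the norm of $H$.

Write $P=\sum_k(\alpha_k\Psi_k-v_k\cdot\nabla\Psi_k)$. By the Neumann series, each $(\alpha_k,v_k)$ is within $2\varepsilon$ of $(1,0)$. Lemmas 4 and 5 give $[P-\Psi_k]\le4A\varepsilon+\varepsilon\le\gamma/2$ on $U_k$. Thus Lemma 6 applies with all $b_k=1$.

For the tapered weight, the certificates of [1] are the functions $f\in H$ with $|f|\le1$ and $f(t_k)=1$, and their norm is $\|f\|_H$. Every such $f$ has $\nabla f(t_k)=0$. Hence $P$ is the minimal-norm certificate, and Lemma 6 gives (NDB). ∎

For $\eta$ satisfying (7) and any signed measure $\mu$, we have
$$\mathcal D_\eta(\mu):=\|\mu\|-\int\eta\,d\mu\ \ge\ \frac12\mu^-(\mathbb R^d)+\frac\gamma2\int g\,d\mu^+\ \ge\ \frac\gamma2\int g\,d|\mu|.\tag{9}$$

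## 5. Exact support recovery

For $Z\in H$ let
$$J_Z(\mu)=\tfrac12\|Z+\Psi*(\mu^0-\mu)\|_H^2+\kappa\|\mu\|.$$

**Proposition 8.** If $\|Z\|_{C^2}\le\varepsilon\kappa$, then $J_Z$ has a unique minimizer $\bar\mu=\sum_k\alpha_k\delta_{x_k}$, where
$$\alpha_k\ge0,\qquad|\alpha_k-(a_k-\kappa)_+|\le2\varepsilon\kappa,\qquad|x_k-t_k|\le\min\{8\varepsilon,\ 4\varepsilon\kappa/a_k\}.$$
Moreover, there is $\eta$ satisfying (7) such that, for all $\mu$,
$$J_Z(\mu)-J_Z(\bar\mu)=\tfrac12\|\Psi*(\mu-\bar\mu)\|_H^2+\kappa\,\mathcal D_\eta(\mu).\tag{10}$$

*Proof.* The proof does not use $\sum a_k=1$. So we may divide $Z$, $\mu^0$ and $\mu$ by $\kappa$ and assume $\kappa=1$. Put $b_k=\min(a_k,1)$, and call $k$ *heavy* if $a_k\ge1/2$.

Let $\mathcal C$ be the compact convex set of families $(\alpha_k,x_k)_k$ such that $(\alpha_k,x_k)=(0,t_k)$ when $k$ is not heavy, while for heavy $k$,
$$\alpha_k\ge0,\qquad|\alpha_k-(a_k-1)_+|\le2\varepsilon,\qquad a_k|x_k-t_k|\le4\varepsilon.$$
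On $\mathcal C$ we have $\alpha_k\le a_k$ and $|x_k-t_k|\le8\varepsilon<r$. Define
$$F_k=a_k\Psi_k-\alpha_k\Psi(\cdot-x_k)=(a_k-\alpha_k)\Psi_k+\alpha_k\big(\Psi_k-\Psi(\cdot-x_k)\big).$$
Lemma 4 and the mean value theorem give
$$[F_k-b_k\Psi_k](x)\le6\varepsilon W(x-t_k),\qquad[F_k](x)\le2W(x-t_k).\tag{11}$$
By Lemma 5, the function $E_k=Z+\sum_{l\ne k}F_l$ satisfies $[E_k]\le2\varepsilon$ on $U_k$.

*A fixed point.* For heavy $k$, the function $G_k=a_k\Psi_k+E_k$ is strictly concave on $N_k$, by (4). Let $x_k'$ be its maximizer on $N_k$, and put $\alpha_k'=(G_k(x_k')-1)_+$. With $y=x_k'-t_k$, optimality and (4) give
$$0\le\nabla G_k(x_k')\cdot y\le-a_k|y|^2/2+2\varepsilon|y|,$$
so $a_k|y|\le4\varepsilon$. Also
$$a_k-2\varepsilon\le G_k(t_k)\le G_k(x_k')\le a_k+2\varepsilon.$$
Thus replacing each heavy $(\alpha_k,x_k)$ by $(\alpha_k',x_k')$ maps $\mathcal C$ into itself. This map is continuous because the maximizers are unique. By Brouwer's theorem it has a fixed point, which defines $\bar\mu$.

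*Global optimality.* Put $\eta=Z+\Psi*(\mu^0-\bar\mu)$, so that $\eta=E_k+F_k$ for every $k$. By (11),
$$[\eta-b_k\Psi_k]\le2\varepsilon+6A\varepsilon\le\gamma/2\qquad\text{on }U_k.$$
For heavy $k$ we have $\eta=G_k-\alpha_k\Psi(\cdot-x_k)$, and $x_k$ is an interior maximizer of $G_k$. Hence $\nabla\eta(x_k)=0$ and $\eta(x_k)=\min\{G_k(x_k),1\}$. Lemma 6 now gives (7).

Furthermore $\eta(x_k)=1$ whenever $\alpha_k>0$, so $\int\eta\,d\bar\mu=\|\bar\mu\|$. Expanding the square in $J_Z$ gives (10). By (9), $\bar\mu$ is a minimizer. Any minimizer $\mu$ is supported on $\{x_k\}$ and satisfies $\Psi*(\mu-\bar\mu)=0$. Testing against the interpolants of Lemma 7 gives $\mu=\bar\mu$. ∎

**Proof of Theorem 3(a).** Replace $y(\omega)$ by $(y(\omega)+\overline{y(-\omega)})/2$. This preserves the hypothesis and changes the objective by a constant. The objective is then $J_Z$ with $\|Z\|_H\le\xi$. Apply (3) and Proposition 8 with $\kappa=2\xi/\varepsilon$. ∎

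For the tapered weight, the objective in (1) is $J_Z$ with
$$Z=\frac1n\sum_{i=1}^nh(\cdot-X_i)-\mathbb E\,h(\cdot-X_1),\qquad h(x)=\int_\Omega e^{i\omega\cdot x}\frac{w(\omega)}{\sigma(\omega)}\,d\omega.$$
By the definition of $V$, the directional derivatives satisfy $\|\partial_v^jh\|_H\le V$ for $0\le j\le2$ and $|v|=1$. In particular,
$$\mathbb E\|Z\|_H^2\le V^2/n.\tag{12}$$

**Lemma 9.** Each of the following bounds holds with probability at least $1-\delta$:
$$\|Z\|_{C^2}\le CV\sqrt{\log(e/\delta)/n},\qquad\qquad\|Z\|_{C^2}\le CV\big(\sqrt{\bar ap/n}+p/n\big).$$

*Proof.* Changing one $X_i$ changes $\|Z\|_H$ by at most $2V/n$. The first bound follows from McDiarmid's inequality, (12) and (3).

For the second, round $p$ up to an even integer, which affects only the constant. Put $\beta=\sqrt{\bar ap/n}+p/n$. Fix $j\le2$ and a unit vector $v$, and set
$$f=\partial_v^jh,\qquad Y=\partial_v^jZ,\qquad s(x)=\mathbb Ef(x-X_1)^2.$$
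We have $|f|\le V$. By (8) and by Plancherel's theorem,
$$s(x)=\int\sum_ka_kf(x-u-t_k)^2\varphi(u)\,du\le2\bar aV^2,\qquad\int s=\|f\|_{L^2}^2\le(\pi q/m)^dV^2.$$

We use Rosenthal's inequality in the following form [12]: for independent centered $\xi_i$ and $p\ge2$,
$$\Big\|\sum\xi_i\Big\|_p\le C\sqrt p\,\Big(\sum\mathbb E\xi_i^2\Big)^{1/2}+Cp\,\Big(\sum\mathbb E|\xi_i|^p\Big)^{1/p}.$$
Since $p/n\le n\beta^2$, it gives
$$\mathbb E|Y(x)|^p\le C^pV^{p-2}s(x)\Big[\frac pn\Big(\frac{\bar ap}n\Big)^{p/2-1}+n\Big(\frac pn\Big)^p\Big]\le n\,(CV\beta)^p\,\frac{s(x)}{V^2}.$$

The function $Y^{p/2}\in L^2$ has spectrum in a cube of side $pm$. Fourier inversion and Cauchy–Schwarz give Nikolskii's inequality $\|Y\|_\infty^p\le(pm/2\pi)^d\int|Y|^p$. Therefore
$$\mathbb E\|Y\|_\infty^p\le n\,(pq/2)^d(CV\beta)^p.$$

Take a $1/4$-net of the unit sphere with at most $9^d$ points. Then $\|Z\|_{C^2}$ is at most twice the largest $\|\partial_v^jZ\|_\infty$ over $j\le2$ and $v$ in the net. Hence
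$$\mathbb E\|Z\|_{C^2}^p\le3n\,(5pq)^d(CV\beta)^p.$$
Finally, $n\le e^p$ and $q\le8d$, and $(5pq)^d\le(2d)^{6d}(p/d)^d\le e^{7p}$. So $\mathbb E\|Z\|_{C^2}^p\le(CV\beta)^p$. Markov's inequality gives the claim with failure probability $e^{-p}\le\delta$. ∎

**Proof of Theorem 1.** Lemma 7 gives (NDB). Apply the smaller of the two bounds in Lemma 9, and then Proposition 8. ∎

## 6. Proof of Theorem 2

Let $0<\varrho\le1$. Let $\bar\mu=\sum_k\alpha_k\delta_{x_k}$ with $x_k\in N_k$ and $|x_k-t_k|\le\varrho/2$, and let $\eta$ satisfy (7). We claim that every signed measure $\mu$ satisfies
$$\begin{aligned}\mu^-(\mathbb R^d)+|\mu|\Big(\mathbb R^d\setminus\bigcup_k\mathbb B(t_k,\varrho)\Big)&+\max_k|\mu(\mathbb B(t_k,\varrho))-\alpha_k|\\&\le C\big(\varrho^{-2}\mathcal D_\eta(\mu)+\|\Psi*(\mu-\bar\mu)\|_H\big).\end{aligned}\tag{13}$$

The first two terms are bounded by (9), since $g\ge\varrho^2/4$ outside the balls. For the third, take $Q$ from Lemma 7 with $z$ the $k$-th basis vector. By (3), $\|Q\|_{C^2}\le3$. Then
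$$|Q-1_{\mathbb B(t_k,\varrho)}|\le C\varrho^{-2}g.$$
Within distance $\varrho/2$ of some $x_l$ this is Taylor's formula, and elsewhere it follows from $g\ge\varrho^2/4$. Since
$$\Big|\int Q\,d\mu-\alpha_k\Big|=|\langle Q,\Psi*(\mu-\bar\mu)\rangle_H|\le\sqrt2\,\|\Psi*(\mu-\bar\mu)\|_H,$$
the claim follows from (9).

**(a)** We compare $\hat\mu$ with the noiseless solution instead of with $\mu^0$; this is what removes the dependence on $K$. Let $\bar\mu$ and $\eta$ be given by Proposition 8 for $Z=0$. Put $y=\|\Psi*(\hat\mu-\bar\mu)\|_H$. From $J_Z(\hat\mu)\le J_Z(\bar\mu)$ and (10),
$$\tfrac12y^2+\kappa\mathcal D_\eta(\hat\mu)=J_0(\hat\mu)-J_0(\bar\mu)\le\|Z\|_H\,y.$$
So $y\le2\|Z\|_H$ and $\mathcal D_\eta(\hat\mu)\le\|Z\|_H^2/(2\kappa)$. Apply (13) with $\varrho=1$. The result follows from $|\alpha_k-a_k|\le2\kappa$ and (12).

**(b)** Take $\bar\mu=\mu^0$ and $\eta=P$, so that $\|P\|_H\le\sqrt{2K}$. Put $y=\|\sigma\mathcal F(\hat\mu-\mu^0)\|_{L^2(\Lambda)}$. Then $\|\Psi*(\hat\mu-\mu^0)\|_H\le Sy$, and
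$$\|\hat\mu\|-\|\mu^0\|=\mathcal D_P(\hat\mu)+\int P\,d(\hat\mu-\mu^0)\ge\mathcal D_P(\hat\mu)-\sqrt{2K}\,Sy.$$
Let $\xi$ be the $L^2(\Lambda)$ norm of the residual in (1) at $\mu^0$. Then $\mathbb E\xi^2\le1/n$. Comparing the objective at $\hat\mu$ and at $\mu^0$ gives
$$\tfrac12y^2+\kappa\mathcal D_P(\hat\mu)\le\big(\xi+\sqrt{2/n}\big)y.$$
Hence $\mathbb Ey\le C/\sqrt n$ and $\mathbb E\mathcal D_P(\hat\mu)\le C/(n\kappa)=CS\sqrt{K/n}$. Now apply (13).

For the sinc kernel, $\Lambda=(2m)^{-d}1_\Omega$ and $w\le q^d\Lambda$. Since $q=8$ when $L=d$, the stated value of $S$ is valid. ∎

## 7. Proof of Theorem 3(b) and (c)

Rescale so that $m=1$, and write $L=L_*$. Both constructions use the following sampling step.

Let $\mathcal V$ be a real measure with $\mathcal V(\mathbb R^d)=1$ and $\mathcal V(\{0\})=0$, and put $B=\|\mathcal V\|$. Draw $Y_1,\dots,Y_M$ independently from $|\mathcal V|/B$, and let $\varsigma_i$ be the sign of $\mathcal V$ at $Y_i$. Set
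$$\zeta=\frac BM\sum_{i=1}^M\varsigma_i(\delta_0-\delta_{Y_i}).$$
Then $\mathbb E\zeta=\delta_0-\mathcal V$, $\zeta(\mathbb R^d)=0$ and $\|\zeta\|\le2B$. By Chebyshev's inequality,
$$\mathbb P\big(\zeta(\{0\})<1/2\big)\le4B^2/M.\tag{14}$$
Outside this event, put $z=\|\zeta\|/2$, $\mu=\zeta^+/z$ and $\mu'=\zeta^-/z$. These are probability measures with disjoint supports contained in $\{0,Y_1,\dots,Y_M\}$. With $a=\mu(\{0\})$,
$$\mu-\mu'=\zeta/z,\qquad1/z\le2a,\qquad a\ge1/(2B).\tag{15}$$

### 7.1 Separation of order $\sqrt L$

Let $\nu$ be a real Schwartz function on $\mathbb R$ with $\mathcal F\nu=1$ on $[-2,2]$. Let $\phi(x)=\sin^2x/(\pi x^2)$, so that $\mathcal F\phi(\omega)=(1-|\omega|/2)_+$. On $\mathbb R^s\subset\mathbb R^d$ take $\mathcal V=\nu^{\otimes s}$ and $\phi_s=\phi^{\otimes s}$.

Since $\phi_s*\mathcal V=\phi_s$, the value $\phi_s*\zeta(x)$ is a mean of $M$ independent centered variables. Bounding its first absolute moment by its standard deviation and integrating in $x$ gives
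$$\mathbb E\|\phi_s*\zeta\|_{L^1}\le\frac{B(1+I_0^s)}{\sqrt M},\qquad I_0=\int_{\mathbb R}\Big(\phi^2*\frac{|\nu|}{\|\nu\|_{L^1}}\Big)^{1/2}.$$
The constant $I_0$ is finite, by Cauchy–Schwarz with the weight $1+x^2$.

Fix an integer $b\ge\max\{8,\|\nu\|_{L^1}(1+I_0)\}$, so that $B(1+I_0^s)\le b^s$. Take
$$s=\lfloor L/(20\log b)\rfloor,\qquad M=b^{16s}.$$
For $L$ large, $cL\le s\le d$ and $M+1\le e^{L-1}\le K$. Each of the following three events has probability at most $1/4$.

* $\zeta(\{0\})<1/2$, by (14).
* $\|\phi_s*\zeta\|_{L^1}>4b^{-7s}$, by Markov's inequality.
* Two of the points $0,Y_1,\dots,Y_M$ are closer than $\Delta$, provided $\Delta\le c\sqrt L$. Indeed, $Y_i$ and $Y_i-Y_j$ have densities at most $C^s$, so this probability is at most $M^2(C\Delta/\sqrt s)^s$.

Choose an outcome outside all three. By (15),
$$\|\phi_s*(\mu-\mu')\|_{L^1}\le8ab^{-7s}.$$
Since $\mathcal F\phi_s\ge2^{-s}$ on $[-1,1]^s$, it follows that
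$$\sup_\Omega|\mathcal F\mu-\mathcal F\mu'|\le ae^{-s}.\tag{16}$$

**Proof of (c).** Let $\varphi$ be the product of $\phi_s$ and a centered Gaussian density on $\mathbb R^{d-s}$, narrow enough that $\sigma_*\ge2^{-s-1}$. Take $n=b^{6s}$. The laws of the sample under $\mu$ and $\mu'$ are within total variation distance $4nb^{-7s}\le1/2$. The masses that $\mu$ and $\mu'$ give to $\mathbb B(0,\Delta/2)$ are $a$ and $0$.

By Le Cam's two-point argument, every estimator errs by at least $a/2$ with probability at least $1/4$ under one of the two laws. Finally,
$$a/2\ge b^{-s}/4\ge2(2e)^sb^{-3s}\ge e^s/(\sigma_*\sqrt n).\qquad∎$$

### 7.2 Separation of order $\sqrt{L\ell}$

**Lemma 10.** For each integer $R\ge1$ there is a real measure $\nu$ on $\{k\in\mathbb Z:|k|>R\}$ with $\mathcal F\nu=1$ on $[-1,1]$ and
$$1\le\|\nu\|\le\int|x|\,d|\nu|(x)\le e^{10R}.$$

*Proof.* Let
$$G(x)=\operatorname{sinc}\Big(\frac x{3R}\Big)^{6R}\prod_{j=1}^R\Big(1-\frac{x^2}{j^2}\Big).$$
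For $|x|\ge R$, the bound $R!\ge(R/e)^R$ gives
$$|G(x)|\le(3R/|x|)^{6R}(e|x|/R)^{2R}\le e^{9R}(R/|x|)^4.$$
The transform $\mathcal FG$ is supported in $[-2,2]$, and $\pi-1>2$. So for $|\omega|\le1$, Poisson summation gives
$$\sum_{k\in\mathbb Z}(-1)^kG(k)e^{-ik\omega}=\sum_{l\in\mathbb Z}\mathcal FG(\omega+\pi+2\pi l)=0.$$
We have $G(0)=1$ and $G(k)=0$ for $1\le|k|\le R$. Hence $\nu=-\sum_{|k|>R}(-1)^kG(k)\delta_k$ satisfies $\mathcal F\nu=1$ on $[-1,1]$. Its first absolute moment is at most $e^{9R}R^2\le e^{10R}$. ∎

Assume $\ell\ge\ell_0$, a large universal constant; then also $L\ge\ell_0$. Set
$$u=\ell/100,\quad N=\lceil e^u\rceil,\quad s=\lfloor L/u\rfloor,\quad R=\lfloor u/1000\rfloor,\quad M=\lceil e^{L/5}\rceil.$$
Then $0.99L\le su\le L$ and $M+1\le K$. Also $d':=sN\le Le^{\ell/100}\le Le^{\ell-1}\le d$.

Split the first $d'$ coordinates into $s$ blocks of size $N$. In each block, take the average of the $N$ copies of the measure $\nu$ of Lemma 10 placed on the $N$ coordinate axes. Let $\mathcal V$ be the product of these $s$ measures. Then
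$$\mathcal F\mathcal V=1\ \text{ on }\Omega,\qquad B=\|\nu\|^s\le e^{L/100}.$$
In each block, a sample $Y_i$ has exactly one nonzero coordinate, of modulus greater than $R$. Its position is uniform in the block, independently across blocks.

We bound three more failure probabilities. Like (14), each tends to $0$ uniformly as $\ell_0\to\infty$.

*Separation.* Always $|Y_i|\ge R\sqrt s$. Two samples that use different axes in at least $s/2$ blocks are at distance at least $R\sqrt s$. The probability that some pair uses the same axis in at least $s/2$ blocks is at most
$$M^22^sN^{-s/2}\le4\exp(0.4L+L/u-0.495L).$$

*Values on a net.* For $\omega\in\Omega$, the value $\mathcal F\zeta(\omega)$ is a mean of $M$ independent centered variables of modulus at most $2B$. It depends only on the first $d'$ coordinates of $\omega$. Take a $1/M$-net of $[-1,1]^{d'}$ in $\ell_\infty$ with $M^{d'}$ points. By Hoeffding's inequality, $|\mathcal F\zeta|\le2BM^{-1/4}$ on the net, except with probability at most
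$$4M^{d'}e^{-\sqrt M/4}.$$
This is small because $d'\le Le^{L/100}$ while $\sqrt M\ge e^{L/10}$.

*Lipschitz constant.* The $\ell_\infty$-Lipschitz constant of $\mathcal F\zeta$ is at most $\frac BM\sum_i\|Y_i\|_1$. The mean of this quantity is at most $Bse^{10R}\le Le^{L/50}$. By Markov's inequality it is at most $\sqrt M$, except with probability at most $Le^{-0.08L}$.

Choose an outcome outside all four failure events. Then
$$\sup_\Omega|\mathcal F\zeta|\le3BM^{-1/4}\le3e^{-L/25}.$$
By (15), we obtain measures whose joint support has separation $R\sqrt s\ge c\sqrt{L\ell}$, and
$$\sup_\Omega|\mathcal F\mu-\mathcal F\mu'|\le6ae^{-L/25}\le ae^{-L/50}.\tag{17}$$

### 7.3 Proof of (b)

The pair $\delta_0,\delta_{\Delta e_1}$ always gives the bound $a\,m\Delta$, with $a=1$. It remains to find a pair giving $ae^{-cL}$; we then take the better of the two pairs.

* If $\ell\ge\ell_0$, use (17).
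* If $\ell<\ell_0$ and $L$ is large enough for §7.1, then $\theta_*\le\sqrt{\ell_0L}$. So (16) applies once $c$ is small.
* Otherwise $L$ is bounded by a universal constant. Then $m\Delta\le c\theta_*\le cL\le e^{-cL}$ for small $c$, and the two-point pair suffices. ∎

## References

[1] Y. De Castro, S. Gadat, C. Marteau, C. Maugis-Rabusseau. *SuperMix: sparse regularization for mixtures.* arXiv:1907.10592.

[2] Y. De Castro, R. Gribonval, N. Jouvin. *Effective regions and kernels in continuous sparse regularisation, with application to sketched mixtures.* arXiv:2507.08444.

[3] C. Poon, N. Keriven, G. Peyré. *Support localization and the Fisher metric for off-the-grid sparse regularization.* AISTATS 2019, arXiv:1810.03340. See also *The geometry of off-the-grid compressed sensing*, arXiv:1802.08464.

[4] Q. Huang, S. Kakade. *Super-resolution off the grid.* arXiv:1509.07943.

[5] E. Candès, C. Fernandez-Granda. *Towards a mathematical theory of super-resolution.* Comm. Pure Appl. Math. 67 (2014).

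[6] S. Kunis, D. Nagel, A. Strotmann. *Multivariate Vandermonde matrices with separated nodes on the unit circle are stable.* arXiv:2103.08167.

[7] A. Moitra. *Super-resolution, extremal functions and the condition number of Vandermonde matrices.* arXiv:1408.1681.

[8] O. Regev, A. Vijayaraghavan. *On learning mixtures of well-separated Gaussians.* FOCS 2017.

[9] É. Gassiat, Z. Naulet. *Minimax estimation of the order of separated Gaussian location mixtures.* arXiv:2612.04129.

[10] V. Duval, G. Peyré. *Exact support recovery for sparse spikes deconvolution.* Found. Comput. Math. 15 (2015).

[11] M. Wainwright. *Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso).* IEEE Trans. Inform. Theory 55 (2009).

[12] I. Pinelis. *Optimum bounds for the distributions of martingales in Banach spaces.* Ann. Probab. 22 (1994).
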